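\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\zo}{\{0,1\}}

\title{Constant-size lists for increasing Kolmogorov complexity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zimand showed that from an $n$-bit string $x$ with $C(x) < n - \log\log n - O(1)$ one can compute $O(n^2)$ strings of length $n$, of which 99\% have Kolmogorov complexity greater than $C(x)$. We give a short proof in which a single union bound replaces the randomness extractors and the coupon collector estimate. The proof also yields more: a list of constant size suffices, and it works whenever $C(x) < n - O(1)$. The same argument gives a polynomial-time construction.
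\end{abstract}

\section{Introduction}

Let $C(x)$ denote the plain Kolmogorov complexity of a binary string $x$, that is, the length of its shortest program. An algorithm with a single output adds at most a constant to the complexity of its input. To make a string more complex without making it longer, it is therefore natural to let the algorithm propose several candidates.
\smallskip

\emph{Question.} How many candidates of length $|x|$ must an algorithm produce so that nearly all of them are more complex than $x$, and how close to $|x|$ may $C(x)$ be?
\smallskip

Buhrman, Fortnow, Newman, and Vereshchagin~\cite{bfnv} considered the version in which one good candidate is enough. Using expanders, they compute in polynomial time a list of $n$-bit strings that contains a string more complex than $x$, for every $n$-bit $x$ with $C(x)<n$. When complexity is conditioned on $n$, their list has constant size.

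Zimand~\cite{zim} required a fraction $1-\delta$ of the candidates to be good. His main result (Theorem~1.1 in~\cite{zim}) gives a computable list of size $O(n^2)\,\poly(1/\delta)$ when $C(x) < n-\log\log n-O(1)$, where the last constant depends on $\delta$. He also obtained size $O(n)\,\poly(1/\delta)$ when $C(x)<n-\log n-O(1)$. A third result gives, when $C(x)<n-O(\log^3 n)$, a list of size $2^{O(\log^3 n)}$ with each entry computable in polynomial time. He asked whether the $\log\log n$ term can be reduced, and whether the list can have constant size.

We give a simpler proof of his main result. It establishes the following stronger statement, which also contains his second result and answers both questions. As in~\cite{zim}, a list may have repetitions, and entries are counted with multiplicity.

\begin{theorem}[Computable list of constant size]
\label{t:main}
There is a computable function $f$ that maps a string $x$ and a rational $\delta\in(0,1)$ to a nonempty list of strings of length $|x|$ such that:
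\begin{enumerate}
\item The list has $O(1/\delta^2)$ entries.
\item If $C(x) < |x| - 6\log(1/\delta) - O(1)$, then at least a fraction $1-\delta$ of the entries have complexity greater than $C(x)$.
\end{enumerate}
The hidden constants depend on neither $x$ nor $\delta$.
\end{theorem}

{\bf Note.} The conference version of~\cite{zim} claimed the range $C(x)<|x|$, and this claim was later withdrawn. For fixed $\delta$, Theorem~\ref{t:main} reaches that range up to an additive constant.
\medskip

The next theorem contains Zimand's third result.

\begin{theorem}[Polynomial-time computable list]
\label{t:poly}
Theorem~\ref{t:main} also holds with a list of $O(|x|^2/\delta^4)$ entries, all computed in time polynomial in $|x|$ and $1/\delta$.
\end{theorem}

Both proofs are self-contained. The proof of Theorem~\ref{t:main} consists of Sections~\ref{s:proofs} and~\ref{s:random}. A note at the end of the paper shows that known expanders give constant size and polynomial time together.

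A related line of work increases complexity by flipping bits, either chosen ones~\cite{bfnv,kv} or random ones~\cite{ps}. There the constraint is the Hamming distance from $x$ rather than the number of candidates.

We use the standard setup. Logarithms are binary, and $C$ is defined by a fixed universal machine. Only three facts about $C$ are needed: fewer than $2^{k+1}$ strings have complexity at most $k$; the relation $C(y)\le k$ is enumerable; and if a machine $M$ outputs $y$ on input $p$, then $C(y)\le |p|+c_M$, where $c_M$ depends only on $M$.

\section{Techniques and proof overview}
\label{s:overview}

The list in~\cite{zim} is produced by walking two steps, right and then left, in a bipartite graph. The graph must be an extractor for every prefix length of its right nodes, so that few edges meet congested nodes. Its right degrees must also be large, so that the second step can be taken. This last requirement is met by a coupon collector theorem, and it is the source of the $\log\log n$ term.

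We take one step in a directed graph on $\zo^n$, so the list of $x$ consists of its out-neighbors. Let $k=C(x)$ and let $B$ be the set of $n$-bit strings of complexity at most $k$. The entries we want to avoid are those in $B$, and $x$ itself is in $B$. Hence each such entry is an edge with \emph{both} ends in $B$. It is therefore enough that small sets contain few edges, and a random graph of constant degree has this property. Then only a small fraction of the strings in $B$ have many neighbors in $B$. These exceptional strings can be enumerated, so they have complexity less than $k$, and $x$ is not among them.

Several ingredients come from earlier work. Taking the candidates from a graph on $\zo^n$ and compressing the exceptional strings by enumeration goes back to~\cite{bfnv}. The way of encoding these strings is Zimand's~\cite{zim}: all lengths are enumerated together, so $n$ need not be specified, and $k$ is read off the length of the description. The union bound is the familiar one for small sets in random graphs, in the style of Pinsker~\cite{pinsker}. Our contribution is the observation that this edge count can replace all of the extractor machinery.

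\section{Sparse graphs}
\label{s:sparse}

A \emph{graph of degree $D$} on $\zo^n$ assigns to each $x\in\zo^n$ a list $N(x)$ of $D$ strings from $\zo^n$. Each entry is viewed as an edge going out of $x$. Loops and repeated edges are allowed. For $B\subseteq\zo^n$, let $E(B)$ be the number of edges that start and end in $B$.

\begin{definition}
A graph of degree $D$ on $\zo^n$ is \emph{$\epsilon$-sparse} if
\[
E(B)\le \epsilon D|B| \qquad\text{for every $B\subseteq\zo^n$ with $|B|\le\epsilon^3 2^n$.}
\]
\end{definition}

We consider families $(G_{n,r})$, indexed by integers $n\ge1$ and $r\ge3$, in which $G_{n,r}$ is an $\epsilon$-sparse graph on $\zo^n$ for $\epsilon=4^{-r}$. Such a family is a \emph{computable sparse family} if some algorithm outputs $G_{n,r}$ on input $(n,r)$. Each of the two theorems uses one of the following lemmas, which are proved in Section~\ref{s:construction}.

\begin{lemma}
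\label{l:random}
There is a computable sparse family with degree $D=2/\epsilon$.
\end{lemma}

\begin{lemma}
\label{l:explicit}
There is a computable sparse family with degree $D<16n^2/\epsilon^2$ in which $N(x)$ can be computed in time polynomial in $n$ and $1/\epsilon$.
\end{lemma}

\section{Proofs of Theorem~\ref{t:main} and Theorem~\ref{t:poly}}
\label{s:proofs}

Both theorems follow from one lemma.

\begin{lemma}
\label{l:transformation}
For every computable sparse family there is a constant $r_0\ge3$ with the following property. If $r\ge r_0$, $x\in\zo^n$, and $C(x)<n-6r$, then at most a fraction $2^{-r}$ of the entries of $N(x)$ in $G_{n,r}$ have complexity at most $C(x)$.
\end{lemma}

\begin{proof}
Let $B_{n,k}=\{y\in\zo^n \mid C(y)\le k\}$. Call a string $y$, of any length $n$, \emph{$(k,r)$-bad} if $k<n-6r$, $y\in B_{n,k}$, and more than a fraction $2^{-r}$ of the entries of $N(y)$ in $G_{n,r}$ lie in $B_{n,k}$.

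We first count the bad strings. If $k<n-6r$, then $|B_{n,k}|<2^{k+1}\le 2^{n-6r}=\epsilon^3 2^n$, and sparseness gives
\[
E(B_{n,k})\le 4^{-r}D\,|B_{n,k}|.
\]
Each bad string of length $n$ contributes more than $2^{-r}D$ edges to the left side, so there are at most $2^{-r}|B_{n,k}|$ such strings. Summing over all lengths, the number of $(k,r)$-bad strings is at most
\[
2^{-r}\sum_n|B_{n,k}| < 2^{k+1-r}.
\]
In particular, if there is one, then $k+1-r>0$.

Next we describe them. Given $k$ and $r$, we can enumerate the $(k,r)$-bad strings without repetition, because the graphs are computable and badness is witnessed by finitely many inequalities of the form $C(z)\le k$. Describe a bad string $y$ by a self-delimiting code for $r$, of $2\log r+O(1)$ bits, followed by the index of $y$ in this enumeration, written with exactly $k+1-r$ bits. The decoder reads $r$, recovers $k$ from the number of remaining bits, and runs the enumeration. Hence
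\[
C(y)\le k-r+2\log r+c,
\]
where $c$ does not depend on $y$, $k$, or $r$. Choose $r_0\ge3$ so that $r>2\log r+c$ for all $r\ge r_0$. For such $r$, every $(k,r)$-bad string has complexity less than $k$.

Now take $k=C(x)$. Then $x$ is not $(k,r)$-bad. Since $k<n-6r$ and $x\in B_{n,k}$, at most a fraction $2^{-r}$ of the entries of $N(x)$ lie in $B_{n,k}$.
\end{proof}

To obtain the theorems, on input $(x,\delta)$ let $r=\max\{r_0,\lceil\log(1/\delta)\rceil\}$ and output the list $N(x)$ in $G_{|x|,r}$. (If $x$ is empty, output $x$ itself.) We have $2^{-r}\le\delta$ and $r\le\log(1/\delta)+r_0$, so Lemma~\ref{l:transformation} gives item~2 for all $x$ with $C(x)<|x|-6\log(1/\delta)-6r_0$. Also $1/\epsilon=4^r=O(1/\delta^2)$. Thus the family of Lemma~\ref{l:random} gives Theorem~\ref{t:main}, and the family of Lemma~\ref{l:explicit} gives Theorem~\ref{t:poly}.\qed

\section{Construction of sparse graphs}
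\label{s:construction}

\subsection{Proof of Lemma~\ref{l:random}}
\label{s:random}

Choose the endpoints of all edges uniformly and independently in $\zo^n$. Fix a size $b\ge1$ with $\mu=b/2^n\le\epsilon^3$. Since $\epsilon D=2$, a set $B$ of size $b$ violates sparseness only if some $2b$ of the $Db$ edges going out of its elements all land in $B$. We take a union bound over $B$ and these $2b$ edges, using $\binom{m}{j}\le(em/j)^j$. The probability of a violation of size $b$ is at most
\[
\binom{2^n}{b}\binom{Db}{2b}\mu^{2b}
\le\Big(\frac e\mu\Big)^{b}\Big(\frac e\epsilon\Big)^{2b}\mu^{2b}
=\Big(\frac{e^3\mu}{\epsilon^2}\Big)^b
\le(e^3\epsilon)^b<3^{-b},
\]
where the last step uses $\epsilon\le1/64$. As $\sum_{b\ge1}3^{-b}=1/2$, an $\epsilon$-sparse graph exists. Sparseness is decidable, so exhaustive search finds the lexicographically first one.\qed
\medskip

This completes the proof of Theorem~\ref{t:main}.

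\subsection{Proof of Lemma~\ref{l:explicit}}
\label{s:explicit}

We use the powering construction of Alon, Goldreich, H{\aa}stad, and Peralta~\cite{aghp}, together with the well-known link between small bias and expansion~\cite{ar}. We include the calculation.

Let $m$ be the least integer with $2^m\ge2n/\epsilon$. Identify the field $F=\mathrm{GF}[2^m]$ with $\zo^m$ by means of a basis, and write $\langle\cdot,\cdot\rangle$ for the inner product modulo~$2$. For $a,b\in F$ let
\[
s_{a,b}=\big(\langle 1,b\rangle,\langle a,b\rangle,\ldots,\langle a^{n-1},b\rangle\big)\in\zo^n,
\]
and let $N(x)$ be the list of the strings $x\oplus s_{a,b}$ for all $a,b\in F$. The degree is $D=4^m<16n^2/\epsilon^2$. An irreducible polynomial defining $F$ can be found by brute force in time $\poly(2^m)$, so $N(x)$ is computable in the stated time.

For $u=u_0\ldots u_{n-1}\in\zo^n$, let $\lambda(u)$ be the average of $(-1)^{\langle u,s_{a,b}\rangle}$ over $a$ and $b$. We have $\langle u,s_{a,b}\rangle=\langle p_u(a),b\rangle$, where $p_u(a)=\sum_i u_ia^i$. The average over $b$ is therefore $1$ if $p_u(a)=0$, and $0$ otherwise. For $u\ne0$ the polynomial $p_u$ has fewer than $n$ roots, so $0\le\lambda(u)\le n/2^m\le\epsilon/2$.

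Let $\widehat B(u)=\sum_{x\in B}(-1)^{\langle u,x\rangle}$. The quantity $2^{-n}\sum_u(-1)^{\langle u,\,x\oplus s\oplus y\rangle}$ is $1$ if $x\oplus s=y$, and $0$ otherwise. Sum it over $x,y\in B$ and average over $s=s_{a,b}$. Separating the term $u=0$ and using Parseval's identity $\sum_u\widehat B(u)^2=2^n|B|$, we get
\begin{equation}
\label{e:spectral}
\frac{E(B)}{D}=2^{-n}\sum_u\lambda(u)\widehat B(u)^2\le\Big(\frac{|B|}{2^n}+\frac\epsilon2\Big)|B|.
\end{equation}
If $|B|\le\epsilon^32^n$, the right side is at most $\epsilon|B|$.\qed
\medskip

{\bf Note.} Known expanders reduce the list size in Theorem~\ref{t:poly} to $\poly(1/\delta)$. The bound on $E(B)/D$ in~(\ref{e:spectral}) holds in every regular undirected graph on $\zo^n$ whose normalized eigenvalues, apart from the top one, are at most $\epsilon/2$ in absolute value. To see this, split the indicator vector of $B$ into a constant vector and an orthogonal one. For every $q$, the Margulis--Gabber--Galil graph on $(\mathbb Z/q\mathbb Z)^2$ has degree $8$, neighbors computable in time $\poly(\log q)$, and all these eigenvalues at most $5\sqrt2/8<1$ in absolute value~\cite[Theorem~8.2]{hlw}. Take $q=2^{\lfloor n/2\rfloor}$. If $n$ is odd, let each step also choose the remaining bit freely, which doubles the degree and adds only zero eigenvalues. Walks of length $O(\log(1/\epsilon))$ then define an $\epsilon$-sparse graph of degree $\poly(1/\epsilon)$, to which Lemma~\ref{l:transformation} applies.

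\end{document}
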